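\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}

\title[Shock formation in graph coordinates]{Shock formation for 2D isentropic Euler equations\\ in graph coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isentropic Euler equations; shock formation; good unknown}
\subjclass[2020]{35Q31, 35L67, 35B44}

\begin{document}

\begin{abstract}
We give a short proof of Su's theorem on point shocks for the 2D isentropic Euler equations, with vorticity and without symmetry. We recover the time, rate, location and direction of the blow-up and the uniform $C^{1/3}$ bound, for a larger class of data. The proof uses no self-similar variables, no modulation equations and no eikonal function. After the algebraic substitution $y_1=p+sw$, where $w$ is the steepening Riemann variable, one weighted energy estimate shows that the solution stays regular and almost stationary up to the shock.
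\end{abstract}

\maketitle

\section{Introduction}

An isentropic ideal gas in the plane, with density $\rho>0$, velocity $u$ and adiabatic index $\gamma>1$, obeys
\begin{equation}\label{euler}
\partial_{\mathrm t}\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_{\mathrm t}(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla(\rho^\gamma/\gamma)=0 .
\end{equation}
The vorticity $\omega=\partial_{x_1}u_2-\partial_{x_2}u_1$ need not vanish, and $\zeta=\omega/\rho$ is constant along particle paths. We reprove the following result of Su \cite{Su}. Its precise form is Theorem \ref{main}.

\begin{theorem}[Informal version]
\emph{Smooth data with a nondegenerate steepest slope $-1/\eps$ in one Riemann variable, and with small remaining Riemann variables, form a shock after a time of order $\eps$. The gradient blows up at one point and in one direction, while the solution stays bounded in $C^{1/3}$.}
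\end{theorem}

In one dimension such statements follow from the method of characteristics; see John \cite{John} and Majda \cite{Majda}. In higher dimensions, Sideris \cite{Sideris} proved breakdown without describing it. Alinhac \cite{Al99} described it for quasilinear wave equations, using an eikonal function and a Nash--Moser scheme. Christodoulou \cite{Ch} and Christodoulou--Miao \cite{CM} treated irrotational fluids through the geometry of the acoustic characteristics, and Luk--Speck \cite{LS18,LS24} added vorticity and entropy. Abbrescia--Speck \cite{AS22,AS26} and Shkoller--Vicol \cite{SV} follow the solution beyond the first singular time, which we do not attempt. All these descriptions construct the characteristic surfaces and must control their regularity at top order.

A second approach is due to Buckmaster, Shkoller and Vicol \cite{BSV2,BSV3}, and it is the one taken in \cite{Su}. The solution is compared with a self-similar Burgers profile in a moving, rotating and curved frame. This calls for evolution equations for the modulation parameters, and for separate weighted bounds on many derivatives in several regions.

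We use neither construction. For Burgers' equation, the substitution $y_1=p+sw$ makes the solution independent of the time $s$. We make the same substitution in the Euler equations, with $w$ the dominant Riemann variable. The surfaces $p=\mathrm{const}$ are not characteristic, but the new coordinates are an explicit function of the solution and so are exactly as regular as it is. Their Jacobian is $J=1+sw_p$. The proof then has three steps.
\begin{enumerate}
\item Two transport estimates show that the solution is almost independent of $s$.
\item One energy identity for the first-order system bounds the top derivatives, with a weight that vanishes quadratically at the final time. Hardy's inequality removes the weight at the cost of one derivative.
\item Interpolation shows that $w$ stays $C^3$-close to its initial value. The description of the shock is then read off from $J$.
\end{enumerate}
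The vorticity plays no role in these steps.

The ingredients have precedents. Grava, Klein and Eggers \cite{GKE} introduced the substitution for the dispersionless Kadomtsev--Petviashvili equation. They observed numerically that the transformed solution is smooth at the gradient catastrophe, and they suggested trying the method on the Euler equations. The good unknown is Alinhac's \cite{Al89}, and our monotone spatial weight is a form of his ghost weight \cite{Al01}. Letting the top-order energy degenerate and then descending in regularity is Christodoulou's idea \cite{Ch}. Damping produced by a vanishing weight is used in \cite{SV}, and interpolation between a high energy and pointwise bounds is used in \cite{BSV3,Su}. The contribution here is to show that the energy estimate closes in the algebraic coordinates. From the literature we use only the classical local theory and the calculus inequalities in Appendix \ref{app}.

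\section{Preliminaries}

\subsection{Riemann variables}
As in \cite{Su}, put
\[
\alpha=\tfrac{\gamma-1}2,\quad \sigma=\tfrac1\alpha\rho^\alpha,\quad t=\tfrac{1+\alpha}2\mathrm t,\quad
\beta_1=\tfrac1{1+\alpha},\quad\beta_2=\tfrac{1-\alpha}{1+\alpha},\quad\beta_3=\tfrac\alpha{1+\alpha}.
\]
From now on $\gamma$ denotes a multi-index. The system \eqref{euler} reads
\[
\partial_tu+2\beta_1u\cdot\nabla u+2\beta_3\sigma\nabla\sigma=0,\qquad
\partial_t\sigma+2\beta_1u\cdot\nabla\sigma+2\beta_3\sigma\operatorname{div}u=0,
\]
and the initial time is $t=-\eps$. Fix $\kappa_0>0$, set $\delta=\eps^{1/2}$, and rescale once and for all:
\begin{equation}\label{scale}
\begin{gathered}
t=-\eps+\eps\tau,\qquad x_1=\kappa_0\eps\tau+\delta^3y_1,\qquad x_2=\delta y_2,\\
u_1+\sigma=\kappa_0+\delta w,\qquad u_1-\sigma=\delta z,\qquad \sqrt2\,u_2=\delta a .
\end{gathered}
\end{equation}
Write $U=(w,z,a)$, $v=(z,a)$, $\partial_j=\partial_{y_j}$ and $c=2\beta_3\sigma=\beta_3(\kappa_0+\delta w-\delta z)$. Then
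\begin{equation}\label{sys}
\partial_\tau U+A\partial_1U+B\partial_2U=0,
\end{equation}
where
\[
A=(w+\beta_2z)I-\frac c\delta K,\quad K=\operatorname{diag}(0,2,1),\qquad
B=\sqrt2\beta_1\delta^2aI+\frac{\delta c}{\sqrt2}\begin{pmatrix}0&0&1\\0&0&-1\\1&-1&0\end{pmatrix}.
\]
Both matrices are symmetric and affine in $U$. The linear part of $A$ is $O(1)$ and that of $B$ is $O(\delta^2)$.

\subsection{Graph coordinates}
Suppose that $\tau=s$, $y_1=h(s,p,q)$, $y_2=q$ is a change of variables with $J:=h_p>0$. Subscripts $s,p,q$ denote derivatives in the new variables. Thus
\begin{equation}\label{chain}
\partial_1U=J^{-1}U_p,\qquad \partial_2U=U_q-h_q\partial_1U,
\end{equation}
and \eqref{sys} becomes $\cL U=0$, where
\begin{equation}\label{L}
\cL:=J(\partial_\tau+A\partial_1+B\partial_2)=J\partial_s+M\partial_p+JB\partial_q,\qquad M:=A-h_sI-h_qB .
\end{equation}
The \emph{graph coordinates} are given by $p=y_1-\tau w$. They are defined as long as $1-\tau\partial_1w>0$, and
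\[
h=p+sw,\qquad J=1+sw_p=(1-\tau\partial_1w)^{-1}.
\]
In the first equation of $\cL U=0$ the terms $ww_p$ and $sw_sw_p$ cancel. With $G:=-B(JU_q-h_qU_p)$ we obtain
\begin{align}
w_s&=-\beta_2zw_p+G^1,&G^1&=-\sqrt2\beta_1\delta^2aw_q-\tfrac{\delta c}{\sqrt2}(Ja_q-sw_qa_p),\label{weq}\\
JU^i_s-b_iU^i_p&=G^i,&b_i&=\delta^{-1}cK_{ii}-\beta_2z+sw_s\qquad(i=2,3).\label{veq}
\end{align}
No negative power of $J$ appears.

\section{Main result}

\subsection{Initial data}
Let $U_0=(w_0,v_0)$ be the value of $U$ at $\tau=0$, and let $\eta(y)=1+y_1^2+y_2^6$. Fix $C_0\ge1$, $r_0\in(0,1)$ and an integer $k\ge18$. We assume that $U_0$ is smooth and that
\begin{gather}
\operatorname{supp}U_0\subset\{|y_1|\le\delta^{-2},\ |y_2|\le\delta^{-2/3}\},\qquad \|\nabla^kU_0\|_{L^2}\le C_0\delta^{-3/2},\label{I1}\\
w_0(0)=0,\qquad|\partial_1w_0|\le C_0\eta^{-1/3},\qquad|\partial_2w_0|+|\nabla^2w_0|\le C_0,\label{I2}\\
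|v_0|\le C_0\delta,\qquad|\partial_1v_0|\le C_0\delta^2,\qquad|\partial_2v_0|\le C_0 .\label{I3}
\end{gather}
We also assume that the slope has a nondegenerate minimum:
\begin{equation}\label{I4}
\begin{gathered}
\partial_1w_0(0)=-1,\qquad\nabla\partial_1w_0(0)=0,\qquad \partial_1w_0\ge-1+C_0^{-1}\ \text{ for }|y|\ge r_0,\\
\nabla^2\partial_1w_0\ge C_0^{-1}I\ \text{ and }\ |\nabla^3w_0|\le C_0\ \text{ for }|y|\le r_0 .
\end{gathered}
\end{equation}
For example, one may take $v_0=0$ and any fixed $w_0\in C_c^\infty$ with $w_0(0)=0$ whose slope $\partial_1w_0$ attains its minimum $-1$ only at the origin, nondegenerately.

These conditions contain those of \cite[Section 3.1]{Su}. There the initial frame is the Cartesian one, and the initial self-similar unknown $W$ is our $w_0$. It is compared with the profile $\overline W$ defined by $y_1=-(1+y_2^2)\overline W-\overline W^3$, for which
\[
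\partial_1\overline W=-(1+y_2^2+3\overline W^2)^{-1}=O(\eta^{-1/3}),\qquad|\partial_2\overline W|\le1,\qquad\nabla^2\partial_1\overline W(0)=\operatorname{diag}(6,2).
\]
After the rescaling \eqref{scale}, the hypotheses of \cite{Su} give the following.
\begin{itemize}
\item The support condition, \eqref{I3}, the bound on $\nabla^2w_0$, and the values of $w_0$, $\partial_1w_0$, $\nabla\partial_1w_0$ at the origin are assumed there directly.
\item For $|y|\le2\eps^{-1/10}$, both $\eta^{1/3}\partial_1(w_0-\overline W)$ and $\partial_2(w_0-\overline W)$ are $o(1)$. For larger $|y|$, both $\eta^{1/3}\partial_1w_0$ and $\partial_2w_0$ are bounded. This gives \eqref{I2} and the first line of \eqref{I4}.
\item The third derivatives of $w_0-\overline W$ at $0$ and its fourth derivatives on $|y|\le1$ are $o(1)$. This gives the second line of \eqref{I4}, with an absolute $r_0$.
\item The Sobolev hypothesis is stated in two forms. The physical form, read for each multi-index, gives $\|\nabla^kw_0\|_{L^2}\lesssim\delta^{-3/2}$ and $\|\nabla^kv_0\|_{L^2}\lesssim\delta^{1/2}$. The self-similar form gives $\|\nabla^kU_0\|_{L^2}\lesssim1$. Both imply \eqref{I1}.
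\end{itemize}
The remaining hypotheses of \cite{Su}, including the lower bound on $\kappa_0$, will not be needed.

\subsection{Statement of the theorem}
The direction of the shock is described with the frame of \cite{Su}. Given $\xi(t)\in\R^2$, $n(t)\in\mathbb S^1$ and $\phi(t)\in\R$, let $R(t)$ be the rotation taking $e_1$ to $n(t)$, and let $\tilde x=R^T(x-\xi)$. Fix $\theta\in C_c^\infty(-\frac54,\frac54)$ equal to $1$ on $[-1,1]$, and set
\begin{equation}\label{frame}
f=\phi\,\theta(\eps^{-1/2}\tilde x_1)\int_0^{\tilde x_2}r\,\theta(\eps^{-1/6}r)\,dr,\qquad
N=\frac{(1-f_{\tilde x_1},-f_{\tilde x_2})}{|(1-f_{\tilde x_1},-f_{\tilde x_2})|},\qquad T=(-N_2,N_1).
\end{equation}
Note that $RN=n$ at $x=\xi$.

Throughout, $C$ and the constants in $\lesssim$, $\sim$, $O(\cdot)$ depend only on $\alpha,\kappa_0,C_0,r_0,k,\theta$. The symbol $o(1)$ denotes a quantity that tends to $0$ uniformly as $\eps\to0$.

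\begin{theorem}\label{main}
Assume \eqref{I1}--\eqref{I4} with $\eps$ sufficiently small. Then the smooth solution of \eqref{euler} has maximal interval of existence $[-\eps,T_*)$ with $T_*=O(\eps^2)$. There are continuous functions $\xi,n,\phi$ on the closed interval $[-\eps,T_*]$, with initial values $0,e_1,0$, such that the following hold for $t<T_*$.
\begin{enumerate}
\item \emph{Blow-up speed.} $\|\nabla u(t)\|_{L^\infty}\sim\|\nabla\sigma(t)\|_{L^\infty}\sim(T_*-t)^{-1}$.
\item \emph{Blow-up location.} If $0<r<1$ and $|x-\xi(t)|\ge r$, then $|\nabla u|+|\nabla\sigma|\lesssim r^{-2}$. At $x=\xi(t)$, both $|\nabla u|$ and $|\nabla\sigma|$ are $\gtrsim(T_*-t)^{-1}$.
\item \emph{Direction of the shock.} At $x=\xi(t)$, both $|(RN\cdot\nabla)u|$ and $|RN\cdot\nabla\sigma|$ are $\gtrsim(T_*-t)^{-1}$, whereas
\[
\|(RT\cdot\nabla)u(t)\|_{L^\infty}+\|RT\cdot\nabla\sigma(t)\|_{L^\infty}\lesssim1 .
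\]
\item \emph{H\"older continuity.} $\|(u,\sigma)(t)\|_{C^{1/3}(\R^2)}\lesssim1$.
\end{enumerate}
In particular, $\xi(t)$ and $n(t)$ converge as $t\to T_*$.
\end{theorem}

This contains the main theorem \cite[Theorem 3.1]{Su}. The auxiliary statement \cite[Theorem 3.2]{Su} concerns the modulation system, which does not occur here.

\section{Bootstrap argument}

We use the following classical facts \cite[Chapter 2]{Majda}, \cite{Sideris}. Smooth data that are constant outside a compact set and have $\sigma>0$ launch a unique smooth solution. It continues as long as its gradient is bounded and its values stay in a compact subset of $\{\sigma>0\}$. The set where it differs from the constant state spreads no faster than the characteristic speeds of that state. Let $[0,S_*)$ be the maximal interval of existence in the variable $\tau$.

The support of $U_0$ has area $O(\delta^{-8/3})$, so $\|\nabla U_0\|_{L^2}\lesssim\delta^{-4/3}$. By \eqref{A2} and \eqref{A1},
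\begin{equation}\label{data}
\|\nabla U_0\|_{H^{17}}\lesssim\delta^{-3/2},\qquad\|v_0\|_{C^2}\lesssim\delta^{7/8}\delta^{-3/16}\le1 .
\end{equation}

\subsection{Bootstrap assumptions}
The variables $z$ and $a$ travel at speed about $\delta^{-1}$, so we give time derivatives a weight slightly larger than $\delta$:
\[
\ell=|\log\delta|,\qquad\nu=\delta\ell,\qquad D=(\nu\partial_s,\partial_p,\partial_q).
\]
Thus $D$ is the gradient in the variables $(s/\nu,p,q)$. We keep $\nabla$ for the spatial gradient. Let $0\le S<S_*$ and $S\le2$. We assume that on $[0,S]\times\R^2$, in graph coordinates,
\begin{equation}\tag{B}\label{B}
1-\tau\partial_1w>0,\qquad|U_s|\le\delta^{9/10},\qquad|D^\gamma U|\le\delta^{-16/5}\quad(1\le|\gamma|\le15).
\end{equation}

\subsection{Bootstrap procedure}
\begin{proposition}\label{boot}
The assumptions \eqref{B} hold for $S=0$. If they hold for some $S$, then $S\le1+o(1)$ and
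\begin{equation}\tag{IB}\label{IB}
1-\tau\partial_1w\gtrsim1,\qquad|U_s|\lesssim\delta,\qquad|D^\gamma U|\lesssim\delta^{-28/9}\quad(1\le|\gamma|\le15).
\end{equation}
\end{proposition}

Since $28/9<16/5$, continuity then shows that \eqref{B} holds for every $S<S_*$, and that $S_*\le1+o(1)$. The next three sections prove the proposition. In Sections \ref{cor} and \ref{energy} we assume \eqref{B}.

\section{Consequences of the bootstrap assumptions}\label{cor}

By finite speed of propagation, $U$ is supported in $\{|y_1|\le2\delta^{-2},\ |y_2|\le2\delta^{-2/3}\}$. Since $p=y_1$ wherever $w=0$, the support lies in the same box in the variables $(p,q)$. By \eqref{I2} and the bound on $U_s$, on this box
\begin{equation}\label{size}
|w|\lesssim1+|p|^{1/3}+|q|\lesssim\delta^{-2/3},\qquad|v|\lesssim\delta^{9/10},\qquad\eta(p,q)\lesssim\delta^{-4}.
\end{equation}
Hence $c\sim1$ and $|B|\lesssim\delta$. Fix $L\sim1$ such that $|\partial_1w_0|\le\frac18$ for $|y|\ge L$, and let
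\[
\cK=\{s\ge\tfrac12,\ |(p,q)|\le L\}.
\]

\begin{lemma}\label{low}
For each $s\le S$,
\begin{equation}\label{C2}
\|U_s(s)\|_{C^2}+\|U(s)-U_0\|_{C^2}\lesssim\delta^{1/6},\qquad|\nabla U|+|\nabla^2U|\lesssim1 .
\end{equation}
If $S\ge\frac14$, then also $|DU_s|\lesssim1$. Moreover $S\le1+o(1)$, $w_p\ge-1-o(1)$, and
\begin{equation}\label{Jlow}
(1-o(1))(S-s)\le J\lesssim1,\qquad J\ge\tfrac13\ \text{ outside }\cK .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{B}, $|D^\gamma U_s|\le\delta^{-21/5}$ for $|\gamma|\le14$. At fixed $s$, \eqref{A1} gives
\[
\|U_s\|_{C^2}\lesssim(\delta^{9/10})^{6/7}(\delta^{-21/5})^{1/7}=\delta^{6/35}\le\delta^{1/6}.
\]
If $S\ge\frac14$, the same interpolation applies in the three variables $(s/\nu,p,q)$ and bounds $DU_s$. Integration in $s$, together with \eqref{I2}, \eqref{I3} and \eqref{data}, gives the rest of \eqref{C2}.

In particular $w_p=\partial_1w_0+o(1)\ge-1-o(1)$. This gives $J\lesssim1$, and $J\ge\frac13$ outside $\cK$. From $J(S,0,0)>0$ we get $S\le1+o(1)$. Finally, at fixed $(p,q)$,
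\[
SJ(s)\ge SJ(s)-sJ(S)=S-s+sS\big(w_p(s)-w_p(S)\big)\ge(1-o(1))(S-s).\qedhere
\]
\end{proof}

\begin{lemma}[Transport estimates]\label{transport}
We have $|v|+|U_s|\lesssim\delta$, $|v_p|\lesssim\delta^2$ and $|w_{ss}|\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{size} and \eqref{C2}, $b_i\sim\delta^{-1}$ and $|G|+|G_s|\lesssim\delta$. Differentiating \eqref{weq} in $s$ gives $|w_{ss}|\lesssim1$, so $|\partial_sb_i|\lesssim1$. Equation \eqref{veq} gives $|v_p|\lesssim\delta$. Therefore, for $i=2,3$,
\begin{align*}
(J\partial_s-b_i\partial_p)U^i&=O(\delta),\\
(J\partial_s-b_i\partial_p)U^i_s&=-J_sU^i_s+(\partial_sb_i)U^i_p+G^i_s=O(|U^i_s|)+O(\delta).
\end{align*}
Follow an integral curve of $J\partial_s-b_i\partial_p$ backwards. It spends parameter time $O(\delta)$ in $|p|\le L$, and elsewhere $J\ge\frac13$. So it reaches $s=0$ in parameter time $O(1)$. There $|v|+|v_s|\lesssim\delta$, by \eqref{I3} and \eqref{veq}. Gr\"onwall's inequality gives $|v|+|v_s|\lesssim\delta$ everywhere. Now \eqref{weq} gives $|w_s|\lesssim\delta$, and \eqref{veq} gives $|v_p|\lesssim\delta^2$.
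\end{proof}

\section{Energy estimate}\label{energy}

\subsection{Localized coordinates}
Differentiating $Jv_s$ produces commutators of size $\nu^{-1}$. We shall absorb them by the flux of $v$ through a bounded region. For this reason we switch off the change of variables far from the origin, and also at early times. Let
\[
\psi(s,p,q,w)=\chi_0(s)\chi_1(p,q)\chi_2(w),
\]
with smooth factors chosen independently of $\delta$ as follows.
\begin{itemize}
\item $0\le\chi_0\le s$, with $\chi_0=0$ for $s\le\frac14$ and $\chi_0=s$ for $s\ge\frac12$.
\item $0\le\chi_2'\le1$ and $\chi_2'$ has compact support. Also $\chi_2(w)=w$ on an interval containing $0$ and all values of $w$ on $|(p,q)|\le L$. This is possible by \eqref{size}.
\item $0\le\chi_1\le1$, $\chi_1=1$ for $|(p,q)|\le L$, and $\chi_1$ is supported in a square $Q$. It varies so slowly that $|\psi_p|\le\frac12$ for $s\le2$.
\end{itemize}
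Subscripts on $\psi$ denote partial derivatives in its four arguments. Since $|\psi_p|\le\frac12$, we may define $\tilde p$ by
\begin{equation}\label{ptilde}
\tilde p+\psi(s,\tilde p,q,w)=y_1=p+sw .
\end{equation}
Let $\tilde J$ and $\tilde D$ be the analogues of $J$ and $D$ for $(s,\tilde p,q)$. Set $\Lambda=\delta^{-2/9}$.

\begin{lemma}\label{transfer}
The functions $(s,\tilde p,q)$ are coordinates. They agree with $(s,p,q)$ on $\cK$, and $\tilde J\sim J$. Moreover:
\begin{enumerate}
\item[(i)] In these coordinates $|\tilde DU|\lesssim1$ and $|\partial_{\tilde p}v|\lesssim\delta^2$. If $S\ge\frac14$, then $U$, $U_s$, $\tilde DU_s$ and $\tilde D^2U$ are $O(1)$ on each fixed bounded set.
\item[(ii)] If $|\tilde D^\gamma U|\lesssim\Lambda^{|\gamma|-1}$ for $1\le|\gamma|\le15$, then the same bounds hold for $D^\gamma U$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cK$, the value $\tilde p=p$ solves \eqref{ptilde}. Everywhere,
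\[
(1+\psi_p)\,\partial_p\tilde p=1+(s-\psi_w)w_p,\qquad0\le s-\psi_w\le s .
\]
The right side equals $1$ on $\cK$, and elsewhere it is at least $\min(1,J)\ge\frac13$. So $\partial_p\tilde p\sim1$ and $\tilde J\sim J$. Since $\nu|w|\lesssim1$, the map $(s/\nu,p,q)\mapsto(s/\nu,\tilde p,q)$ is uniformly bi-Lipschitz. This gives the first two bounds in (i).

By \eqref{size} and \eqref{ptilde}, bounded sets correspond to bounded sets. On them $w$ is bounded in $C^2$ as a function of $(s,p,q)$, by Lemmas \ref{low} and \ref{transport}. Hence so are the map $(s,p,q)\mapsto(s,\tilde p,q)$ and its inverse. The rest of (i) follows from Lemma \ref{low} and the chain rule.

For (ii), \eqref{ptilde} gives $|\tilde D^\gamma p|\lesssim\Lambda^{|\gamma|-1}$ for $1\le|\gamma|\le15$. Bounds of this form say that $\Lambda F(\cdot/\Lambda)$ has bounded derivatives of orders $1$ to $15$, where $F$ is the map in question. This property is preserved by composition, and by inversion of a bi-Lipschitz map.
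\end{proof}

\emph{For the rest of this section we work in the localized coordinates and drop the tildes.} Thus $h=p+H$, where $H=\psi(s,p,q,w)$ is supported in $Q$. The formulas \eqref{chain} and \eqref{L} apply. We have $J=1$ outside $Q$, $J\gtrsim1$ outside $\cK$, and $J+|h_q|\lesssim1$ everywhere.

\begin{lemma}[Early times]\label{early}
For $s\le\min(S,\frac14)$,
\[
\|D^\gamma U(s)\|_{L^2}\lesssim\ell^{18}\delta^{-3/2}\quad(1\le|\gamma|\le18),\qquad
|D^\gamma U|\lesssim\Lambda^{|\gamma|-1}\quad(1\le|\gamma|\le15).
\]
\end{lemma}

\begin{proof}
Here the coordinates are $(\tau,y)$. Since $|\nabla A|+|\nabla B|\lesssim|\nabla U|\lesssim1$, the usual energy estimate for \eqref{sys}, with \eqref{A3} and \eqref{data}, gives $\|\nabla U\|_{H^{17}}\lesssim\delta^{-3/2}$. By \eqref{A1}, $|\nabla^jU|\lesssim\delta^{-(j-1)/10}$ for $1\le j\le15$.

The matrices $\delta A$ and $\delta B$ are affine in the bounded quantity $\delta U$, with bounded coefficients. By \eqref{sys} and induction, $(\delta\partial_\tau)^j\nabla^iU$ is a sum of products $\nabla^{j_1}U\cdots\nabla^{j_r}U$ with bounded coefficients, where all $j_l\ge1$ and $\sum j_l=i+j$. Now \eqref{A3} gives the first claim. We also get $|D^\gamma U|\lesssim\ell^{15}\delta^{-(|\gamma|-1)/10}$, which is the second claim for $|\gamma|\ge2$. The case $|\gamma|=1$ is Lemma \ref{transfer}(i).
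\end{proof}

From now on let $S\ge\frac14$. The main estimate of the paper is the following.

\begin{proposition}\label{top}
For $1\le|\gamma|\le18$,
\[
\int_0^S(S-s)^2\|D^\gamma U(s)\|_{L^2}^2\,ds\lesssim\ell^{36}\delta^{-3}.
\]
\end{proposition}

\subsection{Evolution of the good unknown}
For $|\gamma|=18$ define
\[
V=D^\gamma U-(D^\gamma H)\,\partial_1U=D^\gamma U-\Gamma U_p,\qquad\Gamma=J^{-1}D^\gamma H .
\]
Write $V=(V^1,V')$, where $V'$ consists of the last two components. Let $r=D^\gamma H-\psi_wD^\gamma w$; this involves at most $17$ derivatives of $w$. Insert $D^\gamma w=V^1+w_p\Gamma$ into $J\Gamma=\psi_wD^\gamma w+r$, and use $J=1+\psi_p+\psi_ww_p$. This gives
\begin{equation}\label{alg}
\Gamma=\frac{\psi_wV^1+r}{1+\psi_p},\qquad D^\gamma w=\frac{JV^1+w_pr}{1+\psi_p},\qquad D^\gamma v=V'+\Gamma v_p .
\end{equation}
So $V$ controls the top derivatives of both the solution and the coordinates, with no negative power of $J$. This is the benefit of an algebraic change of variables.

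Apply $D^\gamma$ to
\[
0=\cL U=U_s+AU_p+BU_q+H_pU_s-H_sU_p+B(H_pU_q-H_qU_p).
\]
Keeping apart the terms with $19$ derivatives on one factor, we get
\begin{equation}\label{comm}
0=\cL D^\gamma U+\big[(D^\gamma H)_p(U_s+BU_q)-(D^\gamma H)_sU_p-(D^\gamma H)_qBU_p\big]+\mathcal R .
\end{equation}
The remainder $\mathcal R$ is a linear combination of the following terms, in which the multi-indices add up to $\gamma$:
\begin{enumerate}
\item[(a)] $D^{\gamma'}A\,D^{\gamma''}U_p$ and $D^{\gamma'}B\,D^{\gamma''}U_q$, with $\gamma'\ne0$;
\item[(b)] $D^{\gamma'}B\,D^{\gamma''}\nabla H\,D^{\gamma'''}\nabla U$, with $\gamma''\neq\gamma$ and $\gamma'''\ne\gamma$;
\item[(c)] $D^{\gamma'}H_s\,D^{\gamma''}U_p$ and $D^{\gamma'}H_p\,D^{\gamma''}(w_s,0)$, with $\gamma',\gamma''\ne0$;
\item[(d)] $D^{\gamma'}H_p\,D^{\gamma''}(0,v_s)$, with $\gamma',\gamma''\ne0$.
\end{enumerate}
Since $U_s+BU_q=-M\partial_1U$, the bracket in \eqref{comm} equals
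\[
-\cL(D^\gamma H\,\partial_1U)+D^\gamma H\,\cL\partial_1U .
\]
Differentiating \eqref{sys} in $y_1$ gives
\[
-J\cL\partial_1U=A_pU_p+B_p(JU_q-h_qU_p)=w_p^2e_1+O(\delta).
\]
Hence $\cL V=\Gamma(w_p^2e_1+O(\delta))-\mathcal R$. By \eqref{alg},
\begin{equation}\label{Veq}
\cL V=\frac{\psi_wV^1}{1+\psi_p}\big(w_p^2e_1+O(\delta)\big)+F+F'.
\end{equation}
Here $F'$ collects the terms (d), and $F$ collects (a), (b), (c) and a term $O(|r|)$. Note that $F'$ is supported in $Q$ and has zero first component.

\subsection{Estimates for the forcing terms}
Fix $s'\in[\nu,S]$. In this subsection $\|\cdot\|$ is the norm of $L^2((0,s')\times\R^2)$, and $\|f\|_m=\sum_{|\gamma|\le m}\|D^\gamma f\|$. A subscript $Q$ restricts the norm to $(0,s')\times Q$. Norms of $V,r,F,F'$ are summed over $|\gamma|=18$. The inequalities of Appendix \ref{app} apply uniformly in the variables $(s/\nu,p,q)$.

\begin{lemma}\label{forcing}
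We have
\[
\|DU\|_{17}^2+\|F\|^2+\delta\|F'\|^2\lesssim\|JV\|^2+\delta\|V\|^2+\delta^{-1}\ell^{-2}\|V'\|_Q^2+\delta^{-3}.
\]
\end{lemma}

\begin{proof}
Put $\cE=1+\|DU\|_{17}$. The first component of $\cL U=0$ reads
\[
(1+\psi_p)w_s=(\psi_s-w-\beta_2z)w_p-\big[B(JU_q-h_qU_p)\big]^1 .
\]
So on $Q$ the functions $w_s,H_s,H_p,H_q$ are smooth functions of $(s,p,q,U,\nabla U)$, uniformly in $\delta$. By Lemma \ref{transfer}(i), they and their first $D$-derivatives are bounded on $Q$. By \eqref{A4}, their $\|\cdot\|_{17,Q}$ norms are $O(\cE)$.

We now apply \eqref{A3}. A term (a) is a product of derivatives of the bounded functions $DA$, $DB$, $\nabla U$, of total order $17$. A term (b) with $\gamma'\ne0$ is a product of the same kind in $DB,\nabla H,\nabla U$. In (c), and in (b) with $\gamma'=0$, we take one $D$ from each of the two differentiated factors. What remains is a product of derivatives, of total order $16$, of two functions that are bounded on $Q$. All these terms therefore have norm $O(\cE)$. The same argument for (d), using $|Dv_s|\lesssim1$ on $Q$, gives
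\begin{equation}\label{Fprime}
\|F'\|\lesssim\|v_s\|_{17,Q}+\cE\le\nu^{-1}\|Dv\|_{17,Q}+\cE .
\end{equation}
By the chain rule, $r$ is a sum of products $\prod D^{\gamma_i}w$, possibly empty, with bounded coefficients supported in $Q$. In each of them $|\gamma_i|\ge1$ and $\sum(|\gamma_i|-1)\le16$. Hence $\|r\|\lesssim1+\|DU\|_{16}$, and so $\|F\|\lesssim\cE$.

The size of the support gives $\|DU\|\lesssim\delta^{-4/3}$. By \eqref{A2}, $\|r\|\le\epsilon'\cE+C_{\epsilon'}\delta^{-3/2}$ for every $\epsilon'>0$. By \eqref{alg},
\[
|D^\gamma w|\lesssim J|V|+|r|,\qquad|D^\gamma v|\lesssim|V'|+\delta|V|+\delta|r| .
\]
We use \eqref{A2} again, absorb $\|r\|$, and recall that $J=1$ outside $Q$. The result is
\begin{align*}
\cE&\lesssim\|JV\|+\|V'\|_Q+\delta\|V\|+\delta^{-3/2},\\
\|Dv\|_{17,Q}&\lesssim\|V'\|_Q+\delta\|V\|+\delta\cE+1 .
\end{align*}
Together with \eqref{Fprime} and $\nu=\delta\ell$, these prove the lemma.
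\end{proof}

\subsection{Proof of Proposition \ref{top}}
The matrices $M$ and $B$ are symmetric, and
\[
J_sI+M_p+(JB)_q=A_p+JB_q-h_qB_p=A_p+O(\delta).
\]
Therefore
\[
\partial_s(J|V|^2)+\partial_p(V\cdot MV)+\partial_q(JV\cdot BV)=V\cdot(A_p+O(\delta))V+2V\cdot\cL V .
\]
The matrix $A_p$ is diagonal and bounded, with first entry $w_p+O(\delta)$. On $\cK$ we have $\psi_w=s$ and $\psi_p=0$. By \eqref{Veq}, the coefficient of $(V^1)^2$ on the right is there, up to $O(\delta)$,
\[
w_p+2sw_p^2=-w_p+2Jw_p\le1+o(1)+CJ .
\]
Outside $\cK$ this coefficient is bounded and $J\gtrsim1$. So everywhere
\begin{multline}\label{pointwise}
\partial_s(J|V|^2)+\partial_p(V\cdot MV)+\partial_q(JV\cdot BV)\\
\le(1+o(1)+CJ)|V|^2+C|V'|^2+2|V||F|+2|V'||F'| .
\end{multline}

Fix $\chi\in C_c^\infty(\R^2)$ with $\chi\ge0$ and $\chi=1$ on $Q$. We multiply \eqref{pointwise} by $\mu g$, where
\[
\mu(s)=(S-s)^2e^{-\lambda s},\qquad g(p,q)=1+\int_{-\infty}^p\chi(p',q)\,dp',
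\]
and $\lambda$ is a large constant to be chosen. Note that $g\sim1$. We integrate by parts over $(0,S)\times\R^2$. The boundary term at $s=S$ vanishes, and the one at $s=0$ is $O(\ell^{36}\delta^{-3})$ by Lemma \ref{early}.

The derivatives of the weights give two good terms. First, by \eqref{Jlow} on $\cK$ and by $J\gtrsim1$ elsewhere,
\begin{equation}\label{good1}
-\frac{\mu'}\mu J=\frac{2J}{S-s}+\lambda J\ge2-o(1)+(\lambda-C)J .
\end{equation}
Second,
\[
M=-\delta^{-1}cK+(w+\beta_2z-h_s)I+O(\delta).
\]
The scalar $w+\beta_2z-h_s$ is bounded on the support of $\chi$, and on $\cK$ it equals $\beta_2z-sw_s=O(\delta)$. Hence
\begin{equation}\label{good2}
-g_pV\cdot MV-g_qJV\cdot BV\ge\delta^{-1}c\,\mathbf 1_Q|V'|^2-C(\delta+J)|V|^2 .
\end{equation}

The constant $2$ in \eqref{good1} exceeds the constant $1$ in \eqref{pointwise}. The difference absorbs the $o(1)|V|^2$ terms and, after Young's inequality, the factor $|V|$ in $|V||F|$. The flux in \eqref{good2} absorbs $C|V'|^2$ on $Q$ and the factor $|V'|$ in $|V'||F'|$. Outside $Q$ we have $|V'|^2\le J|V|^2$. Summing over $\gamma$, we obtain
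\begin{multline}\label{weighted}
\iint\mu\,\big(|V|^2+\lambda J|V|^2+\delta^{-1}\mathbf 1_Q|V'|^2\big)\\
\le C\ell^{36}\delta^{-3}+C\iint\mu\,\big(J|V|^2+|F|^2+\delta|F'|^2\big),
\end{multline}
with $C$ independent of $\lambda$.

To insert Lemma \ref{forcing}, multiply it by $-\mu'(s')\ge0$ and integrate over $\nu\le s'\le S$. This replaces each unweighted integral by the integral over $(0,S)\times\R^2$ with weight $\mu(\max(s,\nu))$. That weight lies between $\mu/2$ and $\mu$ once $\delta$ is small in terms of $\lambda$. Since $J\lesssim1$, we get
\begin{multline}\label{layer}
\iint\mu\Big(\sum_{1\le|\gamma|\le18}|D^\gamma U|^2+|F|^2+\delta|F'|^2\Big)\\
\le C\delta^{-3}+C\iint\mu\,\big(J|V|^2+\delta|V|^2+\delta^{-1}\ell^{-2}\mathbf 1_Q|V'|^2\big),
\end{multline}
again with $C$ independent of $\lambda$. All integrals are finite because $S<S_*$. Choose $\lambda$ large and then $\delta$ small. Then every $V$-term on the right of \eqref{weighted} and \eqref{layer} is absorbed by the left side of \eqref{weighted}, which is therefore $O(\ell^{36}\delta^{-3})$. The proposition now follows from \eqref{layer}.\qed

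\section{Closure of the bootstrap argument}

\begin{proof}[Proof of Proposition \ref{boot}]
Assume \eqref{B}. Lemmas \ref{low} and \ref{transport} give $S\le1+o(1)$, $1-\tau\partial_1w=J^{-1}\gtrsim1$ and $|U_s|\lesssim\delta$. Since $\Lambda^{14}=\delta^{-28/9}$, by Lemma \ref{transfer}(ii) it remains to prove
\begin{equation}\label{graded}
|\tilde D^\gamma U|\lesssim\Lambda^{|\gamma|-1}\qquad(1\le|\gamma|\le15).
\end{equation}
For $S\le\frac14$ this is Lemma \ref{early}. For $S\ge\frac14$ we use Hardy's inequality
\[
\int_0^Sf^2\,ds\le2Sf(0)^2+4\int_0^S(S-s)^2f_s^2\,ds,
\]
which follows from $\int_0^Sf^2=Sf(0)^2+2\int_0^S(S-s)ff_s$. Take $f=\tilde D^\gamma U$ with $1\le|\gamma|\le17$. By Proposition \ref{top} and Lemma \ref{early}, the $L^2$ norm of $f$ on $(0,S)\times\R^2$ is $O(\nu^{-1}\ell^{18}\delta^{-3/2})$. Passing to the variables $(s/\nu,\tilde p,q)$ costs a factor $\nu^{-1/2}$. In these variables
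\[
\|\tilde DU\|_{C^{14}}\lesssim\|\tilde DU\|_{H^{16}}\lesssim\nu^{-3/2}\ell^{18}\delta^{-3/2}\le\ell^{17}\delta^{-3}\le\Lambda^{14}.
\]
Interpolating with $|\tilde DU|\lesssim1$ by \eqref{A1} gives \eqref{graded}.

Finally let $S=0$. Then $J=1$, and \eqref{weq}, \eqref{veq}, \eqref{I2}, \eqref{I3} give $|U_s|\lesssim\delta$. Hence $|DU|+|\tilde DU|\lesssim1$. At $s=0$, the proofs of Lemmas \ref{early} and \ref{transfer}(ii) use only this bound and the bounds on the data. So \eqref{B} holds.
\end{proof}

\section{Proof of the main theorem}

We return to the graph coordinates. By Proposition \ref{boot}, $S_*\le1+o(1)$ and $U$ extends to a $C^{14}$ function of $(s,p,q)\in[0,S_*]\times\R^2$. Let $m(s)=\min J(s,\cdot)$. Then $m(S_*)=0$. Otherwise \eqref{chain} would bound the gradient of the solution up to time $S_*$, and since $\sigma\sim1$ the solution would continue.

\subsection{Blow-up time}
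By \eqref{weq}, \eqref{B} and the product estimate, $\|w_s(s)\|_{C^{14}}\lesssim\delta^{-16/5}$. Interpolating with Lemma \ref{transport}, we find
\begin{equation}\label{C3}
\|w_s(s)\|_{C^3}\lesssim\delta^{\frac{11}{14}-\frac3{14}\cdot\frac{16}5}=\delta^{1/10},\qquad
\|v_p(s)\|_{C^1}\lesssim\delta^{\frac{26}{14}-\frac1{14}\cdot\frac{16}5}\le\delta .
\end{equation}
Differentiate \eqref{weq} in $p$. Using \eqref{C3}, $|v_p|\lesssim\delta^2$ and $|c_p|\lesssim\delta$, we get
\[
\Big(\partial_s+\big(\beta_2z+\tfrac{\delta cs}{\sqrt2}a_q\big)\partial_p\Big)w_p=O(\delta^2).
\]
The transport speed here is $O(\delta)$. Hence
\begin{equation}\label{slope}
w_p(s,p,q)=\partial_1w_0(p',q)+O(\delta^2),
\end{equation}
where $p\mapsto p'=p+O(\delta)$ is a bijection of $\R$. It follows that $m(s)=1-s+O(\delta^2)$. So $S_*=1+O(\delta^2)$, and
\[
T_*=\eps(S_*-1)=O(\eps^2).
\]
On the support of $U$ we have $\delta^2\lesssim\eta^{-1/3}$ by \eqref{size}. Thus \eqref{slope} and Lemma \ref{transport} also give
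\begin{equation}\label{decay}
|U_p|\lesssim\eta(p,q)^{-1/3}.
\end{equation}

\subsection{Blow-up speed and location}
By \eqref{C3}, $w(s)-w_0=o(1)$ in $C^3$. By \eqref{I4}, $w_p(s,\cdot)$ therefore has a unique minimum point $P(s)$, and its Hessian is $\sim I$ on $|(p,q)|\le r_0$. The implicit function theorem shows that $P$ is $C^1$ on $[0,S_*]$. Also $P(0)=0$, and $|P|\lesssim\delta$ by \eqref{slope} and \eqref{I4}. Since $m=1+sw_p(s,P)$, we have $m'=w_p+sw_{ps}=-1+o(1)$. With $d=|(p,q)-P|$ we conclude that
\begin{equation}\label{Jshape}
\eps m\sim T_*-t,\qquad J\sim m+\min(1,d^2).
\end{equation}
For $s\le\frac12$ the second relation is trivial, because then $m\sim J\sim1$.

Let $\xi(t)$ be the physical point with graph coordinates $P$. It is continuous on $[-\eps,T_*]$, and $|\xi|\lesssim\eps$. By \eqref{scale} and \eqref{chain},
\begin{equation}\label{phys}
\partial_{x_1}=\delta^{-3}J^{-1}\partial_p,\qquad\partial_{x_2}+\eps h_q\partial_{x_1}=\delta^{-1}\partial_q .
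\end{equation}
The curves $p=\mathrm{const}$ are thus graphs over the $x_2$-axis with slope $\eps h_q=O(\eps)$. Along them $(u,\sigma)$ is uniformly Lipschitz, because $|U_q|\lesssim1$. Let $x_1=X_t(x_2)$ be the one through $\xi(t)$.

Put $e=|h(s,p,q)-h(s,P_1,q)|=|\int_{P_1}^pJ\,dp'|$. If $d\le1$, then \eqref{Jshape} gives $e\lesssim d(m+d^2)\lesssim J^{3/2}$. If $d\ge1$, then $J\sim1$ and $e\lesssim|p-P_1|$, and we use \eqref{decay}. In both cases
\[
|U_p|/J\lesssim\big(m+e^{2/3}+|q-P_2|^2\big)^{-1}.
\]
In physical variables this reads
\begin{equation}\label{grad}
\begin{gathered}
|\partial_{x_1}(u,\sigma)|\lesssim\frac1{T_*-t+|x_1-X_t(x_2)|^{2/3}+|x_2-\xi_2|^2},\\
|\partial_{x_2}(u,\sigma)|\lesssim1+\eps|\partial_{x_1}(u,\sigma)| .
\end{gathered}
\end{equation}
If $|x-\xi|\ge r$, then $|x_1-X_t(x_2)|+|x_2-\xi_2|\gtrsim r$. So \eqref{grad} gives the upper bounds in (1) and (2). At $x=\xi(t)$,
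\begin{equation}\label{lower}
\partial_{x_1}u_1=\frac{w_p+z_p}{2\eps m},\qquad\partial_{x_1}\sigma=\frac{w_p-z_p}{2\eps m},\qquad w_p\pm z_p=-1+o(1).
\end{equation}
This gives the lower bounds in (1) and (2).

\subsection{Direction of the shock}
Let $\vartheta=\arctan(\eps h_q)$ and $T_0=(\sin\vartheta,\cos\vartheta)$. This is the unit tangent of the curves $p=\mathrm{const}$, so $|T_0\cdot\nabla(u,\sigma)|\lesssim1$. We take $n$ and $\phi$ to be the normal and the curvature of the curve through $\xi$:
\[
\vartheta_0=\vartheta(s,P),\qquad n=(\cos\vartheta_0,-\sin\vartheta_0),\qquad\phi=\delta^{-1}\cos\vartheta_0\,\vartheta_q(s,P)=O(\delta).
\]
They are continuous on $[-\eps,T_*]$. Their initial values are $e_1$ and $0$, since $h_q=sw_q$. At $\xi$ we have $\partial_{x_1}=\cos\vartheta_0\,n\cdot\nabla+\sin\vartheta_0\,T_0\cdot\nabla$. So \eqref{lower} gives the lower bounds in (3).

By \eqref{frame}, $RT=(\sin\vartheta',\cos\vartheta')$, where
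\[
\vartheta'=\vartheta_0+\arctan\frac{f_{\tilde x_2}}{1-f_{\tilde x_1}},\qquad|f_{\tilde x_1}|\lesssim\eps^{1/3},\qquad|f_{\tilde x_2}|\lesssim\delta|\tilde x_2| .
\]
It remains to show that $|\vartheta-\vartheta'|\,|\nabla(u,\sigma)|\lesssim1$ on the support of $U$.

If $|(p,q)|\ge r_0$, then $J\sim1$, and $|\nabla(u,\sigma)|\lesssim1+\eps^{-1}\eta^{-1/3}$ by \eqref{decay}. Also $|\tilde x_2|\lesssim\delta(1+|q|)$. Hence $|\vartheta-\vartheta'|\lesssim\min(1,\eps(1+|q|))$, and the claim follows.

On the disc $|(p,q)|\le r_0$ we have $|\tilde x_1|\lesssim\delta^3$ and $|\tilde x_2|\lesssim\delta$, so $\vartheta'=\vartheta_0+\arctan(\phi\tilde x_2)$. By \eqref{I4} and \eqref{C3}, the second derivatives of $\vartheta$ and $\vartheta'$ in $(p,q)$ are $O(\eps)$ on this disc. At $P$ the two angles agree, and so do their $q$-derivatives, by the choice of $\phi$. Moreover $\vartheta_p(P)=0$, because $h_{pq}=J_q$ vanishes at $P$, while $\vartheta'_p(P)=\phi\delta^3m\sin\vartheta_0$. Taylor's formula and \eqref{Jshape} give
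\[
|\vartheta-\vartheta'|\lesssim\eps(m+d^2)\lesssim\eps J .
\]
Since $|\nabla(u,\sigma)|\lesssim(\eps J)^{-1}$, this proves (3).

\subsection{H\"older regularity}
By \eqref{grad}, $|\partial_{x_1}(u,\sigma)|\lesssim|x_1-X_t(x_2)|^{-2/3}$. So $(u,\sigma)$ is uniformly $C^{1/3}$ on horizontal lines. Given $|x-x'|\le1$, move from $x$ along a curve $p=\mathrm{const}$ to the height $x_2'$. This changes both $x_1$ and $(u,\sigma)$ by $O(|x-x'|)$. Then move horizontally to $x'$. The total change in $(u,\sigma)$ is $O(|x-x'|^{1/3})$. As $(u,\sigma)$ is bounded, (4) follows. This completes the proof of Theorem \ref{main}.\qed

\subsection{Discussion of the profile and the vorticity}
Although no profile was used, one emerges from Taylor's formula. Write
\[
(p,q)=P+m^{1/2}(\hat p,Y_2),\qquad Y_1=m^{-3/2}\big(h(s,p,q)-h(s,P_1,q)\big),
\]
and set $W=sm^{-1/2}\big(w(s,p,q)-w(s,P_1,q)\big)$. Since $h=p+sw$, we have $W=-\hat p+mY_1$. Let $\mathcal H$ be the quadratic form $\frac12\nabla^2J(S_*,P(S_*))$. As $s\to S_*$,
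\[
Y_1\longrightarrow\hat p+\int_0^{\hat p}\mathcal H(r,Y_2)\,dr
\]
locally uniformly, and $\partial Y_1/\partial\hat p=J/m\ge1$. Hence $W$, as a function of $Y$, converges locally uniformly to the solution of
\[
Y_1=-W+\int_0^{-W}\mathcal H(r,Y_2)\,dr .
\]
For the data of \cite{Su}, the coefficients of $\mathcal H$ are within $o(1)$ of those of $3r^2+Y_2^2$. That form gives exactly $\overline W$.

The vorticity stays bounded, since $\zeta$ is transported, $\rho\sim1$, and initially $\omega=2^{-1/2}\delta^{-2}\partial_1a_0-\frac12\partial_2(w_0+z_0)=O(1)$. The particle at $\xi(t)$ starts in the rectangle $|x_1|\le C_1\eps$, $|x_2|\le\delta$, where $C_1=C_1(\alpha,\kappa_0)$. If $|\omega|\gtrsim1$ initially on this rectangle, then $|\omega(\xi(t),t)|\gtrsim1$ up to the shock. To arrange this, take $w_0$ as in the example of Section 3.1, $z_0=0$ and $a_0=\delta b(\delta y_1,y_2)$, where $b\in C_c^\infty$ and $\partial_1b\ge1+\|\partial_2w_0\|_{L^\infty}$ on $[-C_1,C_1]\times[-1,1]$.

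\appendix
\section{Interpolation}\label{app}

Let $\Omega\subset\R^d$, $d\le3$, be a product of intervals, each of length at least $1$ and possibly unbounded. The following are the standard Gagliardo--Nirenberg, Sobolev and Moser inequalities \cite{Nirenberg}, \cite[Chapter 13]{Taylor}. Their constants do not depend on $\Omega$, as one sees by covering $\Omega$ with unit cubes of bounded overlap. For $0\le j\le m$, $m\ge2$ and $\epsilon'>0$,
\begin{gather}
\|f\|_{C^j}\lesssim\|f\|_{L^\infty}^{1-j/m}\|f\|_{C^m}^{j/m},\qquad\|f\|_{C^{m-2}}\lesssim\|f\|_{H^m},\label{A1}\\
\|f\|_{H^{m-1}}\le\epsilon'\|\nabla^mf\|_{L^2}+C_{\epsilon'}\|f\|_{L^2}.\label{A2}
\end{gather}
If $\sum_i|\gamma_i|\le m$, then
\begin{equation}\label{A3}
\Big\|\prod_i\partial^{\gamma_i}f_i\Big\|_{L^2}\lesssim\sum_i\|f_i\|_{H^m}\prod_{j\ne i}\|f_j\|_{L^\infty}.
\end{equation}
The same product estimate holds with $L^\infty$ and $C^m$ in place of $L^2$ and $H^m$. Finally, if $\Phi$ is smooth and $f$ is bounded and vector-valued, then
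\begin{equation}\label{A4}
\|\Phi(f)-\Phi(0)\|_{H^m}\le C(\Phi,m,\|f\|_{L^\infty})\,\|f\|_{H^m}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{AS22} L. Abbrescia and J. Speck. The emergence of the singular boundary from the crease in 3D compressible Euler flow. arXiv:2207.07107, 2022.

\bibitem{AS26} L. Abbrescia and J. Speck. The emergence of the Cauchy horizon from the crease for 3D compressible Euler flow. arXiv:2609.03101, 2026.

\bibitem{Al89} S. Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations}, 14:173--230, 1989.

\bibitem{Al99} S. Alinhac. Blowup of small data solutions for a quasilinear wave equation in two space dimensions. \emph{Ann. of Math. (2)}, 149:97--127, 1999.

\bibitem{Al01} S. Alinhac. The null condition for quasilinear wave equations in two space dimensions I. \emph{Invent. Math.}, 145:597--618, 2001.

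\bibitem{BSV2} T. Buckmaster, S. Shkoller, and V. Vicol. Formation of shocks for 2D isentropic compressible Euler. \emph{Comm. Pure Appl. Math.}, 75:2069--2120, 2022.

\bibitem{BSV3} T. Buckmaster, S. Shkoller, and V. Vicol. Formation of point shocks for 3D compressible Euler. \emph{Comm. Pure Appl. Math.}, 76, 2023. arXiv:1912.04429.

\bibitem{Ch} D. Christodoulou. \emph{The formation of shocks in 3-dimensional fluids}. European Mathematical Society, Z\"urich, 2007.

\bibitem{CM} D. Christodoulou and S. Miao. \emph{Compressible flow and Euler's equations}. International Press, Somerville, MA, 2014.

\bibitem{GKE} T. Grava, C. Klein, and J. Eggers. Shock formation in the dispersionless Kadomtsev--Petviashvili equation. \emph{Nonlinearity}, 29:1384--1416, 2016.

\bibitem{John} F. John. Formation of singularities in one-dimensional nonlinear wave propagation. \emph{Comm. Pure Appl. Math.}, 27:377--405, 1974.

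\bibitem{LS18} J. Luk and J. Speck. Shock formation in solutions to the 2D compressible Euler equations in the presence of non-zero vorticity. \emph{Invent. Math.}, 214:1--169, 2018.

\bibitem{LS24} J. Luk and J. Speck. The stability of simple plane-symmetric shock formation for three-dimensional compressible Euler flow with vorticity and entropy. \emph{Anal. PDE}, 17:831--941, 2024.

\bibitem{Majda} A. Majda. \emph{Compressible fluid flow and systems of conservation laws in several space variables}. Springer, New York, 1984.

\bibitem{Nirenberg} L. Nirenberg. On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\bibitem{SV} S. Shkoller and V. Vicol. The geometry of maximal development and shock formation for the Euler equations in multiple space dimensions. \emph{Invent. Math.}, 237, 2024. arXiv:2310.08564.

\bibitem{Sideris} T. C. Sideris. Formation of singularities in three-dimensional compressible fluids. \emph{Comm. Math. Phys.}, 101:475--485, 1985.

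\bibitem{Su} W. Su. Shock formation for 2D isentropic Euler equations with self-similar variables. arXiv:2302.14317, 2023.

\bibitem{Taylor} M. E. Taylor. \emph{Partial differential equations III. Nonlinear equations}. Second edition, Springer, New York, 2011.

\end{thebibliography}

\end{document}
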